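# Twisted and Frobenius Heisenberg categorification without gradings and in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill and Sussan categorified a twisted Heisenberg algebra by a graded category attached to a finite subgroup of $SL_2(\mathbb C)$. We prove the corresponding theorem in characteristic zero for every Frobenius superalgebra with even trace and every central charge, with no grading, symmetry or semisimplicity hypothesis. This includes the twisted analogue of Khovanov's conjecture. We also prove it in positive characteristic for a class that contains both the Hill–Sussan category and Khovanov's original category.

## 1. Results

Let $\Bbbk$ be a field. Let $F$ be a finite-dimensional, nonnegatively graded Frobenius superalgebra with an even trace of degree $-\Delta$ and Nakayama automorphism $\psi$. The case $\Delta=0$ is that of an ungraded algebra. In characteristic 2 we take $F$ purely even.

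Let $\mathcal H=\mathcal Heis_{F,k}$ be Savage's Heisenberg supercategory [Sa1], with generating objects $P,Q$. Since $\mathcal Heis_{F,k}\cong\mathcal Heis_{F,-k}^{\rm op}$, we state results for $k=-\ell\le0$. We write $K_0(\mathcal H)$ for the split Grothendieck ring after adjoining shifts, sums and summands. The degree and parity shifts act as $q$ and $\pi$. For a graded superalgebra, $K_0$ refers to finitely generated graded projective right supermodules.

Setting certain central bubbles to zero gives a quotient $\mathcal H^\circ$ (§3). For $k=-1$ this is, up to conventions, the category of Rosso and Savage. As explained in [RS], it specializes to the categories of Khovanov [Kh] for $F=\Bbbk$, of Cautis–Sussan [CS] for the rank one Clifford algebra $F=\mathrm{Cl}$, and of Hill–Sussan [HS] for
$$F=F_\Gamma=(\textstyle\bigwedge\mathbb C^2\rtimes\Gamma)\otimes \mathrm{Cl}.$$

### Previous results

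The Grothendieck ring has been identified with a Heisenberg algebra in the following cases, all in characteristic zero.

- $F=F_\Gamma$ with its grading, and $k=-1$: Hill–Sussan [HS].
- $\Delta>0$ and $k=-1$: Rosso–Savage [RS, Thm 10.5], who also allow odd traces.
- $\Delta>0$ and any $k$, with degree zero bubbles specialized: Savage [Sa1, Thm 1.5].
- $F=\Bbbk$ and any $k$ (Khovanov's conjecture): Brundan–Savage–Webster [BSW1].
- $F$ symmetric with purely even semisimple degree zero part, and any $k$: [BSW2, Thm 10.5].

For ungraded $F$, these results cover only purely even semisimple algebras. For $F=\mathrm{Cl}$ and $k=-1$, an injection of the twisted Heisenberg algebra is known (see [OR]). The Clifford case is explicitly excluded in [BSW2], which anticipates a separate treatment; I know of no published proof of surjectivity.

### New results

Put $W_n=F^{\otimes n}\rtimes S_n$. The algebra $W_{n,m}=W_n\otimes W_m^{\rm op}$ acts on $P^nQ^m$ and on $Q^mP^n$. Tensoring over it with a projective module $U$ gives objects $U\cdot P^nQ^m$ and $U\cdot Q^mP^n$.

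Let $R=\bigoplus_{j\ge0}x^jF$, where $fx=x\psi(f)$ and $x$ is even of degree $\Delta$. Put $R_{<\ell}=\bigoplus_{j<\ell}x^jF$, and let $T_r$ be the $W_r$-bimodule $R_{<\ell}^{\otimes r}\otimes\Bbbk S_r$.

**Theorem A.** *Assume one of the following:*

1. *$\operatorname{char}\Bbbk=0$;*
2. *$\Delta>0$;*
3. *$F/\operatorname{rad}F$ is a product of purely even matrix algebras over $\Bbbk$.*

*Then, for every $\ell\geq 0$, the map*
$$\gamma:\bigoplus_{n,m\ge0}K_0(W_{n,m})\longrightarrow K_0(\mathcal H),\qquad [U]\mapsto[U\cdot P^nQ^m]$$
*is bijective. The multiplication is that of the Heisenberg double. Products of $P$'s, and products of $Q$'s, are given by induction, and*
$$[U\cdot Q^mP^n]=\sum_{r=0}^{\min(m,n)}\gamma\,[U\otimes_{W_{r,r}}T_r].\tag{1}$$
*The same holds for $\mathcal H^\circ$.*

In (1), $U$ is restricted to $W_{r,r}\otimes W_{n-r,m-r}$, so the $r$th term is a projective $W_{n-r,m-r}$-module.

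**Corollary B (twisted case).** *Let $\Bbbk$ be algebraically closed of characteristic zero. Let $F=B\otimes\mathrm{Cl}$ with $B/\operatorname{rad}B$ purely even, and choose homogeneous primitive idempotents $e_i\in B$ representing the simple modules. Then $\mathbb Q\otimes K_0(\mathcal H)/(\pi-1)$ has the following presentation over $\mathbb Q[q^{\pm1}]$. The generators are the coefficients of*
$$p_i(v)=1+\sum_{n>0}p_i^{(n)}v^n,\qquad q_i(u)=1+\sum_{n>0}q_i^{(n)}u^n.$$
*The $p$'s commute, the $q$'s commute, and*
$$p_i(v)p_i(-v)=1=q_i(u)q_i(-u),\qquad q_i(u)p_j(v)=p_j(v)q_i(u)\prod_b\frac{1+q^{|b|}uv}{1-q^{|b|}uv}.$$
*Here $b$ runs over a homogeneous basis of the even part of $e_jR_{<\ell}e_i$. The same holds for $\mathcal H^\circ$.*

For $F_\Gamma$ and $\ell=1$, the substitution $v\mapsto q^{-1}v$ recovers the Hill–Sussan theorem. The two quadratic relations are missing from the presentation printed in [HS]; compare the correction in [RS]. The corollary also applies to $F_\Gamma$ with its grading forgotten. For $F=\mathrm{Cl}$ it proves the twisted Khovanov conjecture, at every central charge.

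**Corollary C (Khovanov's category in characteristic $p$).** *Let $F=\Bbbk$ have characteristic $p>0$, and omit degree and parity shifts. Then $K_0(\mathcal H)$ is the subring of the integral Heisenberg ring $\mathrm{Sym}\,\#\,\mathrm{Sym}$ of [BSW1] consisting of the elements that are rational polynomials in the power sums $p_j^\pm$ with $p\nmid j$.*

There are two main ingredients. Theorem 5.1 is a basis theorem for arbitrary $F$ over any field; [BSW2] assumes $F$ symmetric. Theorem 6.1 computes $K_0$ of degenerate affine Hecke algebras in characteristic $p$, where Quillen's theorem does not apply. The reduction to affine algebras follows the strategy of [Kh] and [BSW1].

I do not settle the case where $\operatorname{char}\Bbbk>0$, $\Delta=0$ and condition 3 fails, for example $F=\mathrm{Cl}$ in odd characteristic.

## 2. Preliminaries

Koszul signs are suppressed: formulas are written for even elements and read after tensoring with an auxiliary Grassmann algebra. In §§2–6, "degree" means degree in $x$.

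Write $a\mapsto\bar a$ for the flip of $R\otimes R$, and use subscripts for tensor positions. Define the even element $\tau$ by $\bar\tau=\sum b\otimes\check b$, for dual bases with $\operatorname{tr}(\check ab)=\delta_{ab}$. The identity $\operatorname{tr}(fg)=\operatorname{tr}(g\psi(f))$ gives
$$f_2\tau=\tau f_1,\qquad f_1\tau=\tau\psi(f)_2,\qquad \tau x_1=x_1\bar\tau,\qquad x_2\tau=\bar\tau x_2.\tag{2}$$

The affine wreath product algebra $\mathcal A_n$ is generated by $R^{\otimes n}$ and $S_n$. The group permutes the factors of $F^{\otimes n}$, the element $s_i$ commutes with $x_j$ for $j\ne i,i+1$, and
$$x_is_i-s_ix_{i+1}=\tau_{i,i+1}.$$
It has an automorphism $\sigma$ that reverses the tensor factors and sends $s_i$ to $-s_{n-i}$.

The monoidal supercategory $\mathcal Heis_{F,k}$ is generated by compatible actions of $\mathcal A_n$ on $P^n$, with strands numbered from the left, and by an adjunction $c:\mathbf 1\to QP$, $d:PQ\to\mathbf 1$. Write $a^*$ for the mate of $a$. For $h\in\operatorname{End}(P^2)$, define its rotation
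$$h^\circ=(QP\otimes d)(Q\otimes h\otimes Q)(c\otimes PQ):PQ\to QP,\qquad t=s^\circ .$$
The remaining relation, called *inversion*, says that the following map is invertible:
$$\big(t,\,(1\otimes a)c\big):PQ\oplus (R_{<-k}\otimes\mathbf 1)\to QP\quad(k\le0),$$
$$\big(t,\,d(a\otimes1)\big):PQ\to QP\oplus (R_{<k}^*\otimes\mathbf 1)\quad(k\ge0).$$
The isomorphism with $\mathcal Heis_{F,-k}^{\rm op}$ is given by $P\leftrightarrow Q$, $c\leftrightarrow d$ and $a\mapsto\sigma(a)^*$.

Let $E=\operatorname{End}(\mathbf 1)$, acting to the right of all strands. For $k=-\ell\le0$ we use two consequences of [Sa1, Thms 1.2 and 1.3], which hold over any commutative ring.

**(S1)** There is a second adjunction, with cup $\tilde c:\mathbf 1\to PQ$. The curl $(P\otimes d)(s\otimes Q)(P\otimes\tilde c)$ is given by a monic polynomial $\kappa\in R\otimes E$ of degree $\ell$. Its coefficients are the negatively dotted clockwise bubbles. Counterclockwise bubbles are polynomials in clockwise ones.

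**(S2)** Bubbles generate $E$. The space $\operatorname{End}(P^nQ^m)$ is the sum of the image of $\mathcal A_n\otimes\mathcal A_m^{\rm op}\otimes E$ and the ideal $\mathcal I$ spanned by maps factoring through shorter words.

Statement (S2) is the usual straightening argument. Modulo diagrams with fewer crossings, the cited relations remove curls and double crossings, permit braid moves, and move decorations along strands. They also move bubbles to the right without creating crossings. By induction, decorated reduced matchings times bubbles span. A matching with a cap can be drawn so that it factors through a shorter word.

The next lemma is proved in [Sa2] under restrictions on $\psi$ that we must avoid.

**Lemma 2.1.** *Multiplication $\Bbbk[x_1,\dots,x_n]\otimes W_n\to\mathcal A_n$ is bijective.*

*Proof.* First omit the relations $[x_i,x_j]=0$, and put $y_i=x_i-\sum_{j>i}\tau_{ij}(i\,j)$. By (2), the other relations become $wy_i=y_{w(i)}w$ and $\mathbf fy_i=y_i\psi_i(\mathbf f)$. The resulting algebra is therefore $\Bbbk\langle y\rangle\otimes W_n$, which equals $\Bbbk\langle x\rangle\otimes W_n$ by triangularity.

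The last two identities in (2) give $s_ix_ix_{i+1}=x_{i+1}x_is_i$ and $s_ix_{i+1}x_i=x_ix_{i+1}s_i$. Hence the span $J$ of the $[x_i,x_j]$ satisfies $W_nJ\subseteq JW_n$. The ideal it generates is thus $\Bbbk\langle x\rangle J\Bbbk\langle x\rangle\otimes W_n$. ∎

Finally, put $\rho=\sum_{j\ge0}x_1^{-j-1}\tau x_2^j$. Then
$$sa-\bar as=\rho a-\bar a\rho\in R\otimes R\qquad(a\in R\otimes R).\tag{3}$$
Indeed, both sides are twisted derivations, and they agree on $f_1,f_2,x_1,x_2$ by (2).

## 3. The inversion relation as a statement about lattices

Suppose the generators act on a supercategory and satisfy all relations except possibly inversion. For objects $X,Y$ put
$$V=\operatorname{Hom}(X,Y),\qquad A=\operatorname{Hom}(X,PQY),\qquad B=\operatorname{Hom}(X,QPY).$$
Both $A$ and $B$ are $R$-bimodules, with $R$ acting on the left through $P$ and on the right through $Q$. Put
$$R_V=R\otimes V\ \subset\ \hat R_V=(F\otimes V)((x^{-1})),$$
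and let $C:R_V\to B$ be the bimodule map $a\otimes v\mapsto a\cdot cv$.

For $h=a\otimes b$ and $m\in A$, set $h^\bullet(m)=a\otimes d(b\cdot m)$. Then $h^\circ=Ch^\bullet$ for $h\in R\otimes R$. Both rotations obey the rules
$$(a_1h)(m)=a\cdot h(m),\qquad (ha_2)(m)=h(a\cdot m),$$
$$(ha_1)(m)=h(m)\cdot a,\qquad (a_2h)(m)=h(m\cdot a).$$
Let $D=\rho^\bullet:A\to\hat R_V$, and define
$$M=\{(m,y)\in A\oplus\hat R_V: y-Dm\in R_V\},\qquad T(m,y)=tm+C(y-Dm).$$

**Lemma 3.1.** *The space $M$ is a sub-bimodule, and $T:M\to B$ is a bimodule map. Inversion holds at charge $k$ if and only if, for all $X,Y$, the map $T$ is onto and $\ker T$ projects bijectively to $\hat R_V/\hat R_V^{<-k}$.*

*Proof.* Rotating (3) shows that $aDm-D(am)\in R_V$ and that
$$a\,tm-t(am)=C\big(aDm-D(am)\big).$$
The same holds on the right. This proves the first assertion.

The stated condition says that $M\to B\oplus\hat R_V/\hat R_V^{<-k}$ is bijective. Identify $M$ with $A\oplus R_V$. For $k\le0$, the condition becomes bijectivity of $(t,C)$ on $A\oplus (R_{<-k}\otimes V)$. For $k\ge0$, it becomes bijectivity of the map recording $tm$ and the first $k$ coefficients of $Dm$. By Yoneda's lemma, these are the inversion relations. ∎

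When inversion holds, $\ker T$ therefore embeds as a sub-bimodule $\mathcal L\subset\hat R_V$. In $\mathcal Heis_{F,k}$ itself, take $X=Y=\mathbf 1$. Let $O\in\hat R_E$ be the unique element of $\mathcal L$ of the form $x^{-k}+{}$lower terms. In every module category,
$$\mathcal L=R_VO.\tag{4}$$
The right side lies in the left by naturality, and both are complements to $\hat R_V^{<-k}$.

Now let $k=-\ell\le0$. By (S1), $t\tilde c=C(\kappa)$, so $O=\kappa-D\tilde c$. The coefficients of $O$ are thus the clockwise bubbles, and they generate $E$. Factor $O$ uniquely as
$$O=(1+\zeta_1)\,x^\ell\,(1+\zeta_2+\zeta_3+\cdots),\qquad \zeta_j\in x^{-j}F\otimes E.$$
Let $Z_1$ be the supercentralizer of $F$ in $x^{-1}F$. For $j\ge2$, let $Z_j$ be the supercentralizer of $R$ in $x^{-j}F$.

**Lemma 3.2.** *We have $\zeta_j\in Z_j\otimes E$ for all $j$.*

*Proof.* Since $R_EO$ is a bimodule, conjugation by $O$ maps $R_E$ into itself. For degree reasons, $Of=\psi^{-\ell}(f)O$. Comparing terms of degree $\ell-1$ shows that $\zeta_1$ commutes with $F$.

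Consequently $(1+\zeta_1)x$ normalizes $F\otimes E$. It then normalizes $R_E$, which it generates together with $F\otimes E$. So conjugation by $\zeta=1+\zeta_2+\cdots$ also maps $R_E$ into itself. For $a\in F\cup\{x\}$, the polynomial $\zeta a\zeta^{-1}-a$ has negative degree, and hence vanishes. ∎

We obtain a surjection from a free supercommutative algebra,
$$\mathbf S:=\operatorname{Sym}\Big(\bigoplus_{j\ge1}Z_j^*\Big)\longrightarrow E.$$
The coordinates of $\zeta_1$ slide freely through strands, by the bubble slides of [Sa1, Thm 1.3]. We define $\mathcal H^\circ$ by setting them to zero. For $\ell=1$, this says that the dot equals the curl.

## 4. Module categories

In this section assume $\psi^\theta=1$ for some $\theta\geq1$, so that $z=x^\theta$ is central in $R$. Fix algebraically closed fields $\mathbb L\subset\mathbb K$ containing $\Bbbk$, and extend scalars to $\mathbb K$.

### Cyclotomic quotients

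Let $G$ be a finite-dimensional supercommutative algebra. Let $g\in R_G=R\otimes G$ be even and monic of degree $e$, with $gR_G=R_Gg$. Let $\mathcal A_n^g$ be the quotient of $\mathcal A_n\otimes G$ by $g$ on the last strand. Special cases of the following lemma are in [Kl] and [Sa2].

**Lemma 4.1.** *We have $\operatorname{gr}\mathcal A_n^g=\big((R/x^eR)^{\otimes n}\rtimes S_n\big)\otimes G$. Induction and restriction make $\mathcal V^g=\bigoplus_n\mathrm{mod}\text{-}\mathcal A_n^g$ a module category of charge $-e$.*

*Proof.* Put $\hat g_i=wg_nw^{-1}$, for any $w$ with $w(n)=i$. Its leading term is $x_i^e$. Normality of $g$ shows that the ideal generated by $g_n$ is the left ideal generated by the $\hat g_i$.

The graded algebra is free over $\mathbb K[x_1,\dots,x_n]$, so the syzygies among the $x_i^e$ are generated by the Koszul syzygies. It suffices to lift these. After conjugating, we may work on two strands. There $\hat g_2=g_2$, $\hat g_1=g_1+us$ and $g_2u=u'g_2$, with $u,u'\in R\otimes R\otimes G$ of degree less than $e$. Hence
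$$[\hat g_1,\hat g_2]=us\,\hat g_2-u's\,\hat g_1,$$
which is the required lift.

Embed $\mathcal A_n^g$ in $\mathcal A_{n+1}^g$ by adding a strand on the left. Inversion asserts bijectivity of
$$(\mathcal A_n^g\otimes_{\mathcal A_{n-1}^g}\mathcal A_n^g)\oplus (R_{<e}\otimes\mathcal A_n^g)\to\mathcal A_{n+1}^g,\qquad (u\otimes v,\ a\otimes w)\mapsto us_1v+a_1w.$$
Each algebra is filtered free over the preceding one. On associated graded spaces, bijectivity is the decomposition $S_{n+1}=S_ns_1S_n\sqcup S_n$. ∎

### Tensor products

By (3), symmetric polynomials in $z_1,z_2$ are central in $\mathcal A_2$, and
$$(z_1-z_2)\rho=z_1s-sz_2=sz_1-z_2s.$$
Applying $\sigma$ shows that this element of $R\otimes R$ is flip invariant. After inverting $(z_1-z_2)^2$, we thus have $\bar\rho=-\rho$. The element $\varphi=s-\rho$ satisfies
$$\varphi a=\bar a\varphi,\qquad\varphi^2=\eta:=1-\rho^2.$$
In particular, $\eta$ is central in the localized $R\otimes R$ and is flip invariant.

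If exactly one of $\alpha,\beta\in\mathbb K$ lies in $\mathbb L$, then
$$\eta\text{ is invertible in }R/(z-\alpha)\otimes R/(z-\beta).\tag{5}$$
To see this, suppose $\beta\in\mathbb L$. Modulo $z_2-\beta$, the element $\eta$ is a series $1+O(x_1^{-2})$. It is therefore a non-zero-divisor, hence a unit, in a finite-dimensional $\mathbb L(z_1)$-algebra. Now send $z_1$ to the transcendental element $\alpha$.

The idea of tensoring module categories with disjoint spectra comes from [BSW1, BSW2]. Lemma 3.1 replaces their diagrammatic verification and allows any Nakayama automorphism of finite order.

**Proposition 4.2.** *Let $\mathcal V',\mathcal V''$ be module categories of charges $k',k''$ with finite-dimensional morphism spaces. Suppose all eigenvalues of $z$ and $z^*$ lie in $\mathbb L$ for $\mathcal V'$, and outside $\mathbb L$ for $\mathcal V''$. Then the additive envelope of $\mathcal V'\boxtimes\mathcal V''$ is a module category of charge $k'+k''$, with*
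$$P=P'\oplus P'',\qquad Q=Q'\oplus Q'',\qquad O=O''O'.$$
*The crossing restricts to the given crossings on $P'P'$ and $P''P''$.*

*Proof.* Let $R,c,d$ act diagonally. On the mixed summands of $P^2$ put $s=\rho+\varphi$. Here $\varphi$ is the canonical flip on $P'P''$, and $\eta$ times the flip on $P''P'$.

*The affine relations.* Let $N=\operatorname{Hom}(X,P'^aP''^bY)$, and consider
$$I=\mathcal A_{a+b}\otimes_{\mathcal A_a\otimes\mathcal A_b}N=\bigoplus_w w\otimes N,$$
where $w$ runs over shuffles. Filter by the length of $w$. The subquotients are twists of $N$ with disjoint joint $z$-spectra. Hence $I=\bigoplus I_w$ over $R^{\otimes(a+b)}$, and projecting $w\otimes v$ to $I_w$ defines a bijection $\iota_w:N\to I_w$.

If strands $i,i+1$ have the same colour, then $s_iw=ws_j$ for some $j$. Also $s_i$ commutes with the projection, so $s_i\iota_w=\iota_ws_j$. If the colours differ and $s_iw>w$, leading terms give $\varphi_i\iota_w=\iota_{s_iw}$. The reverse direction is determined by $\varphi_i^2=\eta$. These are exactly our formulas, so our formulas satisfy the relations of $\mathcal A_{a+b}$.

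*Inversion.* On $P'Q''$ and $P''Q'$, the map $t$ is a flip, in one case multiplied by $\eta$ acting through $a\otimes b\mapsto a\otimes b^*$. This action is multiplicative on central elements, so these components are invertible by (5). We may discard them, and take $A=A'\oplus A''$ and $B=B'\oplus B''$.

Choose a polynomial $\chi$ with roots in $\mathbb L$ such that $\chi(z)A'=0$. Then $\chi(z)D'm'\in R_V$, so $D'm'$ is rational in $z$ with poles in $\mathbb L$. The map $C''$ extends to such rational functions. Rotating $\chi(z_1)\rho-\rho\chi(z_2)\in R\otimes R$ shows that the component $A'\to B''$ of $t$ is $C''D'$. Likewise, the component $A''\to B'$ is $C'D''$. Therefore
$$T(m',m'',y)=\big(t'm'+C'(y-D'm'),\ \ t''m''+C''(y-D''m'')\big).$$

Obtain $\mathcal O'$ from $\mathbb K[z]$ by inverting all $z-\beta$ with $\beta\notin\mathbb L$. Obtain $\mathcal O''$ by inverting all $z-\alpha$ with $\alpha\in\mathbb L$. The displayed formula identifies $T$ with $T'$ over $\mathcal O'$, and with $T''$ over $\mathcal O''$. Every maximal ideal survives in one of these rings. Thus $T$ is onto, and its kernel embeds as a lattice $\mathcal L$ with
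$$\mathcal O'\mathcal L=\mathcal O'\mathcal L',\qquad\mathcal O''\mathcal L=\mathcal O''\mathcal L''.$$
Moreover, $\mathcal O''\mathcal L'=\mathcal O''R_V$ and $\mathcal O'\mathcal L''=\mathcal O'R_V$, since the corresponding $A$ and $B$ localize to zero.

We claim that $\mathcal L=\mathcal L''O'$. Over $\mathcal O'$ this follows from (4). Over $\mathcal O''$, the operator $O'$ is an automorphism of $\mathcal O''R_V$, so it has unit determinant. It is a sum of right multiplications by elements of $\mathcal O''R$ times bubbles. It therefore maps the bimodule $\mathcal O''\mathcal L''$ into itself, and onto itself by the determinant. This proves the claim.

Thus $\mathcal L=R_VO''O'$, and $O''O'$ is monic of degree $-k'-k''$. Lemma 3.1 finishes the proof. ∎

## 5. The basis theorem and reduction to affine algebras

We return to arbitrary $\psi$ and $k=-\ell\le0$. Put $\Lambda_{n,m}=\mathcal A_n\otimes\mathcal A_m^{\rm op}\otimes\mathbf S$.

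**Theorem 5.1.** *Over every field and for every $F$, the natural map $\Lambda_{n,m}\to\operatorname{End}(P^nQ^m)/\mathcal I$ is an isomorphism. In particular, $\operatorname{End}(P^n)=\mathcal A_n\otimes\mathbf S$.*

*Proof.* Surjectivity follows from (S2) and §3. Let $0\ne u\in\Lambda_{n,m}$. Choose $N\geq1$ such that $u$ has degree at most $N$ and involves only $\mathbf S_N=\operatorname{Sym}(\bigoplus_{j\le N}Z_j^*)$.

*Suppose first that $\psi$ has finite order.* Choose $\theta>N$ with $\psi^\theta=1$. Let $\mathbb L$ be an algebraic closure of the rational function field on the even generators of $\mathbf S_N$. Let $\mathbb K=\overline{\mathbb L(\beta)}$, with $\beta$ transcendental. Let $G$ be the exterior $\mathbb K$-algebra on the odd generators, so that $\mathbf S_N\subset G$.

Using the tautological elements $\zeta_j\in Z_j\otimes G$, put
$$g'=(1+\zeta_1)x^{\ell+\theta}(1+\zeta_2+\dots+\zeta_N),\qquad g''=z-\beta.$$
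These are normal monic polynomials, by the proof of Lemma 3.2. Take $\mathcal V'=\mathcal V^{g'}$ with coefficients in $G$, and $\mathcal V''=(\mathcal V^{g''})^{\rm op}$ with coefficients in $\mathbb K$. Their charges are $-\ell-\theta$ and $\theta$.

The algebras $\mathcal A_j^{g'}$ are defined over $\mathbb L$, so their $z$-eigenvalues lie in $\mathbb L$. Suppose some $z_i\in\mathcal A_j^{g''}$ had an eigenvalue in $\mathbb L$, with $i$ maximal. Then $i<j$, since $z_j=\beta$. By (5), $\varphi_i$ would move this eigenvalue to $z_{i+1}$, a contradiction. So Proposition 4.2 applies.

Consider the object $Y=G\boxtimes\mathbb K$ in the component with indices $(0,0)$, and take $X=Y$ in §3.

- Since $Q'Y=0$, we have $\mathcal L'=R_Gg'$, so $O'=g'$.
- Since $z-\beta$ kills $A''$, the series $O''(z-\beta)$ is a polynomial. It is monic of degree zero, so $O''=(z-\beta)^{-1}$.

Thus $O=g'(z-\beta)^{-1}$ on $Y$. As $\theta>N$, the algebra $\mathbf S_N$ acts on $Y$ through its inclusion in $G$.

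The $(n,m)$ component of $P^nQ^mY$ is $\mathcal A_n^{g'}\boxtimes\mathcal A_m^{g''}$. By Lemma 4.1, $u$ acts nontrivially on it. A shorter word applied to $Y$ has no $(n,m)$ component, so $\mathcal I$ acts there as zero. Hence $u\notin\mathcal I$.

*Now let $\psi$ be arbitrary,* and suppose $u\in\mathcal I$. This follows from finitely many applications of the defining relations, so it holds over a finitely generated subring $\Bbbk_0\subset\Bbbk$. Enlarge $\Bbbk_0$ so that the Frobenius structure, bases of $Z_1,\dots,Z_N$, and linear forms on the $x^{-j}F$ dual to those bases are defined over it. Also invert a nonzero coefficient of $u$, and invert 2 if it is nonzero.

Reduce modulo a maximal ideal. The residue field is finite, so $\psi$ acquires finite order. The $\zeta_j$ commute with base change. The new $Z_j$ contains the reduction of the chosen basis, so the chosen linear forms remain independent on it. Thus $u$ remains nonzero and lies in $\mathcal I$, contradicting the first case. ∎

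For $\mathcal H^\circ$, the theorem holds with $\mathbf S/(Z_1^*)$ in place of $\mathbf S$, because the removed bubbles are central. All the remaining arguments apply to it unchanged.

We use [BSW1, Thm 2.2]: if $e$ is an idempotent in a ring $A$ and $A\to A/AeA$ has a unital ring section, then
$$K_0(A)=K_0(eAe)\oplus K_0(A/AeA).$$
Moreover, $A$ is stably finite if both rings on the right are. For $\Bbbk$-algebras, a section with $1\mapsto1-e$ suffices. Indeed, it extends to a unital section for $A\times\Bbbk$ by $(0,1)\mapsto(e,1)$.

**Lemma 5.2.** *Let $j:\mathcal B\to\mathcal C$ be a functor of linear additive categories, and let $\mathcal D\subset\mathcal C$ be a full additive subcategory. Suppose every object of $\mathcal C$ has the form $jX\oplus Y$ with $Y\in\mathcal D$, and $\mathcal B\to\mathcal C/\mathcal D$ is fully faithful. Then, after idempotent completion, $K_0(\mathcal C)=K_0(\mathcal B)\oplus K_0(\mathcal D)$. Stable finiteness of endomorphism rings passes from $\mathcal B$ and $\mathcal D$ to $\mathcal C$.*

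*Proof.* Apply the quoted theorem, with $e=1_Y$, to the subring of $\operatorname{End}(jX\oplus Y)$ spanned by $j\operatorname{End}(X)$ and the maps factoring through $Y$. Any finite set of morphisms lies in such a ring once $X$ and $Y$ are enlarged. Pass to the direct limit. ∎

By inversion, every word is a sum of shifts of words $P^nQ^m$ of no greater length. Morphisms preserve $n-m$. Induction on length, using Theorem 5.1 and Lemma 5.2, gives
$$K_0(\mathcal H)=\bigoplus_{n,m}K_0(\Lambda_{n,m}).\tag{6}$$
Each $\Lambda_{n,m}$ is an increasing union of Noetherian rings, so it is stably finite. Hence so are the endomorphism rings of sums of shifted words.

## 6. Degenerate affine Hecke algebras in characteristic $p$

Let $\operatorname{char}\Bbbk=p>0$ and $\hbar\in\Bbbk$. Let $H_n=H_n(\hbar)$ be the degenerate affine Hecke algebra with $x_is_i-s_ix_{i+1}=\hbar$. It has an anti-involution fixing the generators, and a retraction
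$$\epsilon:H_n\to\Bbbk S_n,\qquad x_i\mapsto\hbar\sum_{j>i}(i\,j).$$
A $\Bbbk$-algebra $\Omega$ is *$K_0$-regular* if $K_0(\Omega)\to K_0(\Omega[t_1,\dots,t_r])$ is bijective for all $r$.

**Theorem 6.1.** *For every $K_0$-regular $\Omega$, the map $K_0(\Bbbk S_n\otimes\Omega)\to K_0(H_n\otimes\Omega)$ is bijective.*

We enlarge $H_n$ to the degenerate affine Schur category (compare [SW]), and split its $K_0$ in two different ways.

For a composition $\kappa\in\mathbb N^n$ of $n$, let $M^\kappa=H_n\otimes_{\Bbbk S_\kappa}\Bbbk$. Let $\mathcal S$ be the full subcategory of left $H_n$-modules on these objects, filtered by degree. Then
$$\operatorname{gr}\operatorname{End}\Big(\bigoplus_\kappa M^\kappa\Big)=\mathcal G:=\big(\operatorname{Mat}_n(\Bbbk[x])^{\otimes n}\big)^{S_n}.\tag{7}$$

To prove (7), rescale so that $\hbar\in\{0,1\}$; everything is then defined over $\mathbb Z$. We have $\operatorname{Hom}(M^\lambda,M^\kappa)=(M^\kappa)^{S_\lambda}$, and $\operatorname{gr}M^\kappa$ is a permutation module. In degree at most $j$, the dimension of the invariants is therefore at most the number of orbits on the monomial basis. It is at least the corresponding dimension over $\mathbb Q$, which equals that number by Maschke's theorem. So all graded invariants lift.

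Fix $\delta\in\{1,p\}$. If $\delta=1$, let $\nu$ range over partitions of $n$. If $\delta=p$, let it range over partitions with $p|\nu|\le n$. Put
$$r=n-\delta|\nu|,\qquad X_\nu=M^{(\delta\nu,1^r)}.$$
Call $X_\mu$ *earlier* than $X_\nu$ if $|\mu|<|\nu|$, or if $|\mu|=|\nu|$ and $\mu>\nu$ lexicographically.

Let $e_{i,j}$ be the $j$th elementary symmetric polynomial in the $i$th block of $\delta\nu_i$ variables. The algebra
$$B_\nu=\Bbbk[\,e_{i,\delta j}:1\le j\le\nu_i-\nu_{i+1}\,]\otimes H_r^{\rm op}$$
acts on $X_\nu$ by right multiplication.

Every $M^\kappa$ is a summand of some $X_\mu$. For $\delta=p$, take $\mu$ with parts $\lfloor\kappa_i/p\rfloor$; the index of $S_{p\lfloor\kappa_i/p\rfloor}$ in $S_{\kappa_i}$ is prime to $p$. In this case $|\mu|=h(\kappa):=\sum_i\lfloor\kappa_i/p\rfloor$.

**Proposition 6.2.** *For either value of $\delta$, the algebra $B_\nu$ maps isomorphically onto $\operatorname{End}(X_\nu)$ modulo the span of maps factoring through earlier objects.*

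*Proof.* By (7) and induction on degree, surjectivity may be checked in $\mathcal G$. Write $1_\kappa$ for its weight idempotents.

*Step 1: surjectivity for $\delta=1$.* This is a version of the Garland identity argument for Weyl modules [CP]. For a matrix $g$ over $\Bbbk[x][[t_1,\dots,t_N]]$, let $\langle g\rangle$ be the class of $1_\nu g^{\otimes n}1_\nu$ in the quotient.

Upper unitriangular matrices raise weights. Hence $\langle u^-gu^+\rangle=\langle g\rangle$ for lower and upper unitriangular $u^-,u^+$. The coefficients of the $g^{\otimes n}$, for $g=1+\sum t_{ija}E_{ij}x^a$, span $\mathcal G$. Each such $g$ has a Gauss decomposition $u^-g_0u^+$ with $g_0$ diagonal. So the quotient is generated by all the $e_{i,j}$.

Put $\mathsf E_i(t)=\sum_je_{i,j}t^j$ and consider
$$g=(1+xE_{i,i+1})(1+tE_{i+1,i}).$$
Its diagonal Gauss factor has entries $1+tx$ and $(1+tx)^{-1}$ in positions $i,i+1$. Thus $\langle g\rangle=\mathsf E_i(t)/\mathsf E_{i+1}(t)$.

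The coefficient of $t^j$ factors through the weight with entries $\nu_i-j$ and $\nu_{i+1}+j$ in those positions. If $j>\nu_i-\nu_{i+1}$, that weight either does not occur or rearranges to an earlier partition. So $\mathsf E_i/\mathsf E_{i+1}$ is a polynomial of degree at most $\nu_i-\nu_{i+1}$ in the quotient. Descending induction on $i$ shows that the $e_{i,j}$ with $j\le\nu_i-\nu_{i+1}$ generate.

*Step 2: surjectivity for $\delta=p$.* The algebra $\mathcal G$ has a basis of orbit sums of tensors $\bigotimes_v E_{i_vj_v}x^{a_v}$. Such a sum factors through the weight $\kappa$ listing the multiplicities of the distinct triples $(i,j,a)$. Indeed, if $c_v$ numbers the $v$th triple, it is the product of the orbit sums of $\bigotimes E_{i_vc_v}x^{a_v}$ and $\bigotimes E_{c_vj_v}$.

For an endomorphism of $X_\nu$, the orbit sum therefore vanishes in the quotient unless $h(\kappa)\ge|\nu|$. A triple involving one of the $r$ singleton blocks has multiplicity one. So $h(\kappa)\ge|\nu|$ forces singleton blocks to be matched with singleton blocks. The surviving sums lie in
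$$\operatorname{gr}\operatorname{End}(M^{p\nu})\otimes\operatorname{gr}H_r^{\rm op}.$$

Apply Step 1 to the first factor. If $\kappa>p\nu$ is a partition of $p|\nu|$, then either $\kappa=p\mu$ with $\mu>\nu$, or $h(\kappa)<|\nu|$. In both cases $M^{(\kappa,1^r)}$ is a summand of an earlier object. Hence the $e_{i,j}$ with $j\le p(\nu_i-\nu_{i+1})$ generate the image of the first factor.

If $p\nmid j$, then $e_{i,j}$ factors through the weight obtained by splitting $p\nu_i$ into $j$ and $p\nu_i-j$. This lowers $h$, so $e_{i,j}$ vanishes in the quotient.

*Step 3: injectivity.* We construct a functor that kills all earlier objects and is faithful on $B_\nu$. The construction is modelled on Steinberg's tensor product theorem.

Let $\nu'$ be the transpose partition. Divide the first $n-r$ positions into intervals of lengths $\lambda_c=\delta\nu'_c$, for $1\le c\le\nu_1$. Map $H_{\lambda_c}$ to $\Bbbk[a_c]S_{\lambda_c}$ by $x_v\mapsto a_c+\epsilon(x_v)$. Define
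$$\Phi(M)=(\Bbbk[a]S_\lambda\otimes H_r)\otimes_{H_\lambda\otimes H_r}M.$$
Then
$$\Phi(M^\kappa)=\Bbbk[a]\otimes\big(H_r\otimes_{\Bbbk S_r}\Bbbk[S_n/S_\kappa]\big),$$
which is a direct sum of Young permutation modules for $S_\lambda$.

Let $V_c=\bigwedge^{\nu'_c}\Bbbk^n$ if $\delta=1$, and let $V_c$ be its Frobenius twist if $\delta=p$. This is a module over the Schur algebra $\operatorname{End}_{S_{\lambda_c}}((\Bbbk^n)^{\otimes\lambda_c})$. With $\mathsf T=(\Bbbk^n)^{\otimes(n-r)}$, put
$$L(N)=\operatorname{Hom}_{S_\lambda}(\mathsf T,N)\otimes_{\operatorname{End}_{S_\lambda}(\mathsf T)}\bigotimes_cV_c.$$
The functor $L$ sends a Young permutation module to the corresponding weight space.

View $S_n/S_\kappa$ as the set of colourings of the positions with $\kappa_i$ positions of colour $i$. An $S_\lambda$-orbit survives under $L$ exactly when each colour occurs either $0$ or $\delta$ times in each interval. It then contributes one dimension.

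For $X_\mu$, survival forces $|\mu|\ge|\nu|$. If equality holds, $\mu$ must be the row-sum vector of a zero-one matrix with column sums $\nu'$. Then $\mu\le\nu$ in dominance order, and for $\mu=\nu$ the matrix is unique. So $L\Phi$ kills all earlier objects, and
$$L\Phi(X_\nu)=\Bbbk[a]\otimes H_r.$$

On this space $H_r^{\rm op}$ acts by right multiplication. On the surviving orbit, colour $i$ occurs $\delta$ times in each of the first $\nu_i$ intervals. Since $(1+a_ct)^\delta=1+a_c^\delta t^\delta$, the element $e_{i,\delta j}$ acts by a polynomial in $a$ with leading form
$$e_j(a_1^\delta,\dots,a_{\nu_i}^\delta).$$

The forms with $j\le\nu_i-\nu_{i+1}$ number $\nu_1$. They generate the polynomials in the $a_c^\delta$ that are symmetric in each group $\nu_{i+1}<c\le\nu_i$. They are therefore algebraically independent, and $B_\nu$ acts faithfully. ∎

*Proof of Theorem 6.1.* Tensor all morphism spaces with $\Omega$. Proposition 6.2 and Lemma 5.2 give, for either value of $\delta$,
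$$K_0(\mathcal S\otimes\Omega)=\bigoplus_\nu K_0(B_\nu\otimes\Omega).$$

For $\delta=1$, every $B_\nu$ is a polynomial ring. By $K_0$-regularity, every class is induced from $\mathcal S^0\otimes\Omega$, where $\mathcal S^0$ is the category of Young permutation modules for $S_n$. Extension of scalars $\epsilon_*$ is left inverse to this induction. Hence $\epsilon_*$ is injective on $K_0(\mathcal S\otimes\Omega)$.

For $\delta=p$, the term $\nu=\varnothing$ shows that $K_0(H_n^{\rm op}\otimes\Omega)$ embeds in $K_0(\mathcal S\otimes\Omega)$. Using the anti-involution, we conclude that
$$\epsilon_*:K_0(H_n\otimes\Omega)\to K_0(\Bbbk S_n\otimes\Omega)$$
is injective. It is also left inverse to the map in the theorem, so both maps are bijective. ∎

## 7. Bijectivity of $\gamma$

By (6), we must show that $K_0(W_{n,m})\to K_0(\Lambda_{n,m})$ is bijective. We use that $K_0$ commutes with direct limits and is unchanged by nilpotent ideals. In particular, finite-dimensional algebras are $K_0$-regular, because semisimple algebras are. The same holds for superalgebras.

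**The case $\Delta>0$.** A generator of $\mathbf S$ dual to $x^{-j}f$ has internal degree $j\Delta-|f|\ge0$. So $\Lambda_{n,m}$ is nonnegatively graded, with degree zero part $(W_{n,m})_0\otimes\mathbf S_0$. Graded projectives over a nonnegatively graded ring are sums of shifts of projectives extended from degree zero. Since $\mathbf S_0$ is free supercommutative, the preceding remarks prove the claim.

Assume from now on that $\Delta=0$. The radical of $F$ is $\psi$-stable, so by Lemma 2.1 it generates a nilpotent ideal of $\mathcal A_n$. Denote the quotients by $\bar F,\bar W_n,\bar{\mathcal A}_n$. After discarding the odd generators of $\mathbf S$, it suffices to treat the inclusions
$$\bar W_n\otimes\bar W_m^{\rm op}\ \subset\ \bar{\mathcal A}_n\otimes\bar{\mathcal A}_m^{\rm op}\otimes\Bbbk[t_1,\dots,t_r].\tag{8}$$

**Characteristic zero.** Supermodules are modules over the smash product with the parity group $\mathbb Z/2$. Filter this smash product by degree in the $x$'s and $t$'s. The associated graded ring is a skew group ring for $S_n\times S_m\times\mathbb Z/2$, over an iterated skew polynomial ring with semisimple coefficients. It is Noetherian of finite global dimension, and its degree zero part is semisimple.

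For such a filtered ring, Quillen's theorem [Qu, §6, Thm 7] says that inclusion of the degree zero part induces an isomorphism on $K_0$. This is the required statement for (8).

**Condition 3 in characteristic $p$.** The algebras in (8) are now purely even. Call a map $A_0\to A$ *good* if $A_0$ is split finite-dimensional and $K_0(A_0\otimes\Omega)\to K_0(A\otimes\Omega)$ is bijective for every $K_0$-regular $\Omega$. For a good map,
$$K_0(A\otimes\Omega[t_1,\dots,t_r])=K_0(A_0)\otimes K_0(\Omega),$$
so $A\otimes\Omega$ is again $K_0$-regular. Hence tensor products of good maps are good. Opposites of good maps are good by duality. It remains to show that $\bar W_n\to\bar{\mathcal A}_n$ is good.

Replacing $x$ by $xu$, for a unit $u\in\bar F$, changes $\psi$ by an inner automorphism and changes $\tau$ to $\tau u_2$. By Skolem–Noether, we may therefore assume that $\psi$ permutes the matrix factors while preserving their matrix units. Passing to a full idempotent, we may assume $\bar F=\Bbbk^I$, with $\psi$ permuting $I$.

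The first two identities in (2) now force
$$\tau=\sum_i\hbar_i\,e_i\otimes e_i,\qquad \hbar_i=0\ \text{ unless }\ \psi(i)=i.$$
The image of $R$ is the path algebra of the cycles of $\psi$. View $\bar{\mathcal A}_n$ as a category whose objects are sequences in $I^n$. It has a basis of permutation diagrams with a path on each strand.

Choose one base vertex in each cycle. Order the objects, up to permutation, by decreasing number $b$ of entries that are base vertices. Define the rank of a diagram to be the number of strands whose path meets a base vertex. The $\hbar$-corrections involve only cycles of length one, so they do not affect rank.

An endomorphism diagram has rank at least $b$. If its rank exceeds $b$, cutting its paths at base vertices factors it through an earlier object. If its rank is $b$, the strands meeting base vertices begin and end there. The other paths lie in an acyclic quiver and have the same multiset of sources as of targets, so they are trivial. Such a diagram does not occur in a composite through an earlier object.

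Thus, for an object with multiplicities $(n_i)$, the ideal of maps through earlier objects is complemented by the subalgebra
$$\bigotimes_{i\text{ base}}H_{n_i}(\hbar_i)\ \otimes\bigotimes_{i\text{ not base}}\Bbbk S_{n_i}.$$
The algebra $\bar W_n$ is Morita equivalent to the product of the corresponding algebras $\bigotimes_i\Bbbk S_{n_i}$. Lemma 5.2 and Theorem 6.1 now prove goodness. So $\gamma$ is bijective in all three cases.

## 8. The multiplication and the corollaries

Products of $P$'s, and of $Q$'s, are given by induction by definition. It remains to prove (1).

Let $\tilde T_r\subset\mathcal A_r$ be the span of $R_{<\ell}^{\otimes r}S_r$. It is a $W_r$-sub-bimodule, because $x_ix_{i+1}$ commutes with $s_i$, and moving $s_i$ past $x_i^j$ or $x_{i+1}^j$ produces corrections of total degree less than $j$. Its associated graded bimodule is $T_r$.

Let $c_r(a):\mathbf 1\to Q^rP^r$ be the $r$ nested cups decorated by $a\in\mathcal A_r$. Let $t_{n,m}:P^nQ^m\to Q^mP^n$ be the composite of $nm$ crossings $t$. Rotating the wreath product relations shows that $t_{n,m}$ is $W_{n,m}$-equivariant. The maps $(1\otimes c_r(a)\otimes1)\,t_{n-r,m-r}$ therefore induce an equivariant map
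$$\Theta:\bigoplus_r W_{n,m}\otimes_{W_{r,r}\otimes W_{n-r,m-r}}\big(\tilde T_r\otimes P^{n-r}Q^{m-r}\big)\longrightarrow Q^mP^n.$$

**Lemma 8.1.** *The map $\Theta$ is an isomorphism.*

*Proof.* Iterating $QP\cong PQ\oplus(R_{<\ell}\otimes\mathbf 1)$ shows that the source and target are both isomorphic to
$$\bigoplus_r\big(R_{<\ell}^{\otimes r}\otimes P^{n-r}Q^{m-r}\big)^{\oplus\binom nr\binom mr r!}.$$
By stable finiteness, it suffices to find a right inverse to $\Theta$.

Apply inversion at each crossing of $t_{n,m}$. This writes the identity of $Q^mP^n$ as a map factoring through $t_{n,m}$, plus maps that end with a cup $c_1(a)$, $a\in R_{<\ell}$, followed by crossings $t$. We claim that each of the latter is a sum of maps
$$w\circ\big(Q^{m-1}\otimes c_1(a')\otimes P^{n-1}\big)\circ\xi,\qquad w\in S_m\times S_n,\quad a'\in R_{<\ell}.\tag{9}$$

Induct on the number of crossings after the cup. If there are none, the cup is already in the middle. If the first crossing is disjoint from the cup, move it below the cup. If it meets the left leg, use
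$$(t\otimes P)(P\otimes c_1(a))=(Q\otimes a_2s)(c\otimes P)=(Q\otimes s)(c_1(a)\otimes P)+\sum(c_1(a')\otimes P)\,a''.$$
Here each $a'$ has smaller $x$-degree than $a$. The crossing $s$ slides through the remaining crossings $t$ and becomes part of $w$. The right leg is treated in the same way, using $(Q\otimes t)(c\otimes Q)=(s^*\otimes P)(Q\otimes c)$. This proves the claim.

Now apply the same decomposition to the identity of $Q^{m-1}P^{n-1}$ inside (9), and iterate. This expresses the identity as a sum of maps factoring through components of $\Theta$. ∎

Tensor $\Theta$ with $U$. Since $U$ is projective, $\tilde T_r$ may be replaced by its associated graded $T_r$ in $K_0$. This proves (1) and completes the proof of Theorem A. ∎

*Proof of Corollary B.* Let $p_i^{(n)}$ and $q_i^{(n)}$ be the classes of the images of $e_i^{\otimes n}\frac1{n!}\sum_w w$ on $P^n$ and $Q^n$. After tensoring with $\mathbb Q$ and setting $\pi=1$, the group $K_0$ is multiplicative for tensor products of finite-dimensional superalgebras [Kl, §12.2].

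Removing radicals and applying Morita equivalence identifies $\bigoplus_nK_0(W_n)$ with a tensor product of copies of $\bigoplus_nK_0(\mathrm{Cl}^{\otimes n}\rtimes S_n)$, one for each $i$. By [Sg], each copy is the ring of Schur $Q$-functions, with $\mathrm{Cl}^{\otimes n}$ corresponding to the one-row function. Its defining relation is $p_i(v)p_i(-v)=1$ [Ma, III.8]. The same applies to the $q_i$.

In (1), take $U=(e_jF)^{\otimes n}\boxtimes(Fe_i)^{\otimes m}$. This gives
$$q_i^{(m)}p_j^{(n)}=\sum_r\dim_q\operatorname{Sym}^r(e_jR_{<\ell}e_i)\;p_j^{(n-r)}q_i^{(m-r)},$$
where symmetric powers are taken in the super sense. The Clifford generator identifies the even and odd parts of $e_jR_{<\ell}e_i$, which yields the stated product formula. These relations put every monomial in normal order. Bijectivity of $\gamma$ shows that there are no further relations. ∎

*Proof of Corollary C.* Lifting projectives to $\mathbb Z_p$ identifies $K_0(\Bbbk[S_n\times S_m])$ with the virtual characters that vanish on $p$-singular classes [Se, §16]. Under the Frobenius characteristic, these are the integral symmetric functions involving only power sums of index prime to $p$. Each $T_r$ is a permutation bimodule, so lifting commutes with induction and with the operation in (1). The identification therefore respects products. ∎

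## References

- [BSW1] J. Brundan, A. Savage, B. Webster, *The degenerate Heisenberg category and its Grothendieck ring*, arXiv:1812.03255.
- [BSW2] J. Brundan, A. Savage, B. Webster, *Foundations of Frobenius Heisenberg categories*, arXiv:2007.01642.
- [CP] V. Chari, A. Pressley, *Weyl modules for classical and quantum affine algebras*, Represent. Theory 5 (2001).
- [CS] S. Cautis, J. Sussan, *On a categorical Boson–Fermion correspondence*, Comm. Math. Phys. 336 (2015).
- [HS] D. Hill, J. Sussan, *A categorification of twisted Heisenberg algebras*, arXiv:1501.00283.
- [Kh] M. Khovanov, *Heisenberg algebra and a graphical calculus*, arXiv:1009.3295.
- [Kl] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge, 2005.
- [Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- [OR] C. O. Oğuz, M. Reeks, *Trace of the twisted Heisenberg category*, arXiv:1702.08108.
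- [Qu] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, 1973.
- [RS] D. Rosso, A. Savage, *A general approach to Heisenberg categorification via wreath product algebras*, arXiv:1507.06298.
- [Sa1] A. Savage, *Frobenius Heisenberg categorification*, Algebr. Comb. 2 (2019), 937–967; arXiv:1802.01626.
- [Sa2] A. Savage, *Affine wreath product algebras*, arXiv:1709.02998.
- [Se] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.
- [Sg] A. N. Sergeev, *The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$*, Math. USSR-Sb. 51 (1985).
- [SW] L. Song, W. Wang, *Affine and cyclotomic webs*, 2024.
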